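\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cS}{{\cal S}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\F}{{\bf F}}
\newcommand{\Wt}{\widetilde W}
\newcommand{\vd}[2]{\frac{\delta #1}{\delta #2}}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Cole-Hopf Like Transformation for Schr\"odinger Equations with Complex Nonlinearities and Rotational Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger equations with a complex nonlinearity and a conserved particle number. Kaniadakis and Scarfone showed that a change of phase makes the nonlinearity real, provided that the velocity field is irrotational. We remove this restriction in every spatial dimension $n$, allowing nodes and vortices, and prove that the transformation is globally invertible when the current is uniformly monotone in the phase gradient. For $n\ge2$ and nonlinear potentials of arbitrary differential order we then obtain two complete classifications. The first lists the potentials for which the generator has a local gradient, and so gives the exact range of the earlier method. The second lists, in a periodic box, the potentials for which the transformed equation is again canonical. As an application, the exclusion-inclusion equation is reduced to real form in any dimension.
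\end{abstract}

\section{Introduction}

Nonlinear Schr\"odinger equations (NLSEs) with complex nonlinearities occur in several parts of physics. The Doebner-Goldin (DG) equations \cite{DG} add a diffusive term to the quantum current. The Kaup-Newell and Chen-Lee-Liu equations \cite{KN,CLL} describe waves whose speed depends on their intensity. The equation of Ref.~\cite{EIP} models particles obeying an exclusion-inclusion principle. Phase transformations depending on the field itself, such as those of Kundu \cite{Kundu} and of Doebner, Goldin and Nattermann \cite{DGN}, are a basic tool for these models.

With $\hbar=m=1$, all these equations have the form
\begin{equation}
i\,\partial_t\psi=-\tfrac12\Delta\psi+(W+i\,{\cal W})\,\psi ,\qquad
{\cal W}=-\frac{1}{2\rho}\,\nabla\cdot\F , \label{nlse}
\end{equation}
where $\psi=\rho^{1/2}e^{iS}$, and the real quantities $W$ and $\F$ depend on the fields and their spatial derivatives. The hydrodynamic equations are
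\begin{equation}
\partial_t\rho+\nabla\cdot{\bf j}=0 ,\qquad
\partial_tS+\tfrac12|\nabla S|^2+W+Q=0 , \label{hydro}
\end{equation}
with current ${\bf j}=\rho\nabla S+\F$ and quantum potential $Q=-\Delta\sqrt\rho/(2\sqrt\rho)$.

Kaniadakis and Scarfone \cite{KS} unified many known transformations by showing that $\phi=e^{i\sigma}\psi$, with $\nabla\sigma=\F/\rho$, obeys an NLSE with a real nonlinearity. For $n\ge2$ their generator exists only if
\begin{equation}
\nabla\times(\F/\rho)=0 . \label{curl}
\end{equation}
The method has been extended to gauged and coupled systems \cite{KSg,Sc}, and condition (\ref{curl}) is still imposed in the later account \cite{Sc}. It fails, for instance, for the exclusion-inclusion equation. Moreover, Refs.~\cite{KS,Sc} assume that the transformation can be inverted. They do not determine which potentials satisfy (\ref{curl}), or which ones remain canonical.

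Our aim is to remove condition (\ref{curl}) and to answer these three questions. The starting point is to require only $\nabla\cdot(\rho\nabla\sigma)=\nabla\cdot\F$. Elliptic equations of this kind are well known. They define the tangent space in Otto's calculus \cite{Otto,AGS}, which von Renesse applied to the linear Schr\"odinger equation \cite{vR}. In time-dependent density functional theory they are used to recover phases and potentials from a prescribed density \cite{vL,RPL,LLO}. We borrow this device and make it an invertible change of variables for Eq.~(\ref{nlse}) (Theorems 1 and 2). The classifications in Theorems 3 and 4 are, to our knowledge, new. Their proofs use the notion of a higher symmetry of an elliptic operator \cite{Eastwood} and ideas from the inverse problem of the calculus of variations \cite{Douglas,Henneaux}.

Section 2 fixes the model. The transformation and its inverse are constructed in Section 3, for canonical and noncanonical systems alike. Sections 4 and 5 contain the two classifications, Section 6 gives examples and Section 7 concludes. The longer proofs are in the appendices.

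\section{The model}

A {\em local functional} $f[\rho,S]$ is a smooth function of $\rho>0$ and of finitely many spatial derivatives of $\rho$ and $S$. It is defined for all values of these derivatives, and does not contain ${\bf x}$, $t$ or the undifferentiated $S$. A set of values of its arguments is called a {\em jet}. Every jet is attained, at any given point, by smooth periodic fields. We assume that $W$ and $\F$ are local.

We write $f'_\rho$ and $f'_S$ for the linearizations of $f$, which are differential operators, and an asterisk for the formal adjoint of an operator. The variational derivatives of $\int f\,d^nx$ are denoted by $\delta f/\delta\rho$ and $\delta f/\delta S$. The relation $f_1\simeq f_2$ means that $f_1-f_2$ is a null Lagrangian. A dot denotes the derivative of a functional in the direction
\[
\dot\rho=-\nabla\cdot{\bf j},\qquad \dot S=-\tfrac12|\nabla S|^2-W-Q .
\]
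It is defined at each field configuration, and equals $\partial_t$ along solutions. Repeated indices are summed. We set
\begin{equation}
Lu=-\nabla\cdot(\rho\nabla u).
\end{equation}
Composition with $L$ raises the order of a nonzero differential operator by exactly two. Hence $L$ can be cancelled on either side of an operator identity.

The system is {\em canonical} if it derives from a Hamiltonian density
\begin{equation}
H=\tfrac12\rho|\nabla S|^2+\frac{|\nabla\rho|^2}{8\rho}+U[\rho,S]
\end{equation}
with a local potential $U$. In this case
\begin{equation}
\dot\rho=\vd HS,\qquad \dot S=-\vd H\rho,\qquad
W=\vd U\rho,\qquad \nabla\cdot\F=-\vd US . \label{canon}
\end{equation}

We use two standard facts \cite[Sect.~5.4]{Olver}.

{\bf (H)} A local expression is a variational derivative with respect to a field if and only if its linearization in that field is self-adjoint. A local density is then given by the homotopy formula.

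{\bf (P)} For $n\ge2$, an identically curl-free local vector field has the form
\begin{equation}
{\bf k}={\bf a}+c\,\nabla S+\nabla\tau[\rho,S], \label{poinc}
\end{equation}
with constants ${\bf a}$, $c$ and a local $\tau$. Indeed, exactness of the total differential complex, in the variables $\log\rho$ and $S$, gives ${\bf k}=\nabla\sigma$, where $\sigma$ may contain ${\bf x}$ and $S$ explicitly. The partial derivatives of $\sigma$ with respect to these explicit arguments have zero total gradient, so they are constants.

\section{A Cole-Hopf like transformation in any dimension}

Put $\phi=e^{i\sigma}\psi$ and $\cS=S+\sigma$, with $\sigma$ real. From Eq.~(\ref{hydro}) we find
\begin{gather}
i\,\partial_t\phi=-\tfrac12\Delta\phi+\Big[\Wt+\frac{i}{2\rho}\nabla\cdot(\rho\nabla\sigma-\F)\Big]\phi , \label{general}\\
\Wt=-\partial_t\cS-\tfrac12|\nabla\cS|^2-Q
=W-\partial_t\sigma-\nabla\cS\cdot\nabla\sigma+\tfrac12|\nabla\sigma|^2 . \label{wt}
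\end{gather}
The new nonlinearity is therefore real if and only if
\begin{equation}
\nabla\cdot(\rho\nabla\sigma)=\nabla\cdot\F . \label{gen}
\end{equation}

Let space be $M=\mathbb R^n$ or the torus $M=\mathbb T^n$. A {\em state} is a continuous function $\psi\in H^1(M)$ that is smooth on $\Omega=\{\psi\ne0\}$. Its phase may be multivalued, and $\nabla S$ means ${\rm Im}(\nabla\psi/\psi)$. Let $\cH$ be the Hilbert space of real vector fields on $\Omega$ with norm $\|{\bf w}\|^2=\int\rho|{\bf w}|^2d^nx$. Let $\cG\subset\cH$ consist of the gradients of single-valued functions in $H^1_{\rm loc}(\Omega)$. This subspace is closed, by the local Poincar\'e inequality, and we denote the orthogonal projection onto it by $\Pi$. A state is {\em admissible} if $\F/\rho\in\cH$, that is, if $\int|{\bf j}|^2/\rho<\infty$.

Consider a solution of Eq.~(\ref{nlse}) on a compact time interval $I\ni0$, made of admissible states and smooth where it does not vanish. We call it {\em regular} if there is a smooth family of diffeomorphisms $\Phi_t$ of $M$, with $\Phi_0={\rm id}$ and $\Phi_t(\Omega_0)=\Omega_t$, such that:
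\begin{itemize}
\item $D\Phi_t$, $(D\Phi_t)^{-1}$, $\partial_tD\Phi_t$ and $\partial_t\log(\rho\circ\Phi_t)$ are bounded on $I\times\Omega_0$;
\item $t\mapsto(\F/\sqrt\rho)\circ\Phi_t$ is a $C^1$ curve in $L^2(\Omega_0)$.
\end{itemize}
Every smooth nodeless solution on the torus is regular, with $\Phi_t={\rm id}$. Other choices of $\Phi_t$ allow for moving vortices and spreading packets.

\begin{theorem}
Let $n\ge1$, and let $W$ and $\F$ be arbitrary local functionals.

(a) For every admissible state, Eq.~(\ref{gen}) has a solution with $\nabla\sigma\in\cH$, unique up to a constant on each component of $\Omega$. It is smooth on $\Omega$ and is given by
\begin{equation}
\nabla\sigma=\Pi(\F/\rho). \label{proj}
\end{equation}
The field $\phi=e^{i\sigma}\psi$, extended by zero, is a state with the same density and the same phase circulations as $\psi$.

(b) Along a regular solution the constants can be chosen so that $\sigma$ is $C^1$ in time. Then, wherever $\phi\ne0$,
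\begin{equation}
i\,\partial_t\phi=-\tfrac12\Delta\phi+\Wt\phi ,\qquad
\partial_t\rho+\nabla\cdot{\bf J}=0,\qquad {\bf J}=\rho\nabla\cS , \label{real}
\end{equation}
with the real nonlinearity (\ref{wt}).
\end{theorem}

The proof is in Appendix A. If (\ref{curl}) holds and $\Omega=\mathbb R^n$, then $\F/\rho\in\cG$ and we recover the generator of Ref.~\cite{KS}. In general ${\bf J}$ and ${\bf j}$ differ by a divergence-free field.

The time derivative in (\ref{wt}) obeys
\begin{equation}
\nabla\cdot(\rho\nabla\partial_t\sigma)=\nabla\cdot(\dot\F-\dot\rho\,\nabla\sigma),
\end{equation}
whose right side depends only on the instantaneous state. This fixes $\nabla\partial_t\sigma$ whenever it belongs to $\cH$, which is always so when $\Phi_t={\rm id}$. To close Eq.~(\ref{real}) we must still recover $\psi$ from $\phi$.

Suppose that the current contains the phase only through ${\bf v}=\nabla S$, with any dependence on the derivatives of $\rho$. For a fixed density we then write it as ${\bf j}({\bf x},{\bf v})$.

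\begin{theorem}
Fix the density $\rho$ of a state. Assume that ${\bf j}(\cdot,0)/\rho\in\cH$, that $|\partial_{\bf x}{\bf j}|/(1+|{\bf v}|)$ is bounded for ${\bf x}$ in compact subsets of $\Omega$, and that
\begin{equation}
\xi\cdot(\partial_{\bf v}{\bf j})\,\xi\ge c_1\rho\,|\xi|^2,\qquad
|\partial_{\bf v}{\bf j}|\le c_2\,\rho \label{mono}
\end{equation}
for all ${\bf x}\in\Omega$ and ${\bf v},\xi\in\mathbb R^n$, with constants $c_1,c_2>0$. Then $\psi\mapsto\phi$ is a bijection of the set of all states of density $\rho$, taken modulo locally constant phases. The inverse is $\psi=e^{-i\sigma}\phi$, where $\nabla\sigma$ is the limit in $\cH$ of the geometrically convergent iteration
\begin{equation}
{\bf w}_0=0,\qquad
{\bf w}_{k+1}={\bf w}_k+\frac{c_1}{c_2^2}\,\Pi\Big[\frac{{\bf j}(\cdot,\nabla\cS-{\bf w}_k)}{\rho}-\nabla\cS\Big]. \label{iter}
\end{equation}
\end{theorem}

This is also proved in Appendix A. No smallness of the phase gradient is required.

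For nodeless states on the torus we normalize $\sigma=-L^{-1}\nabla\cdot\F$, where $L^{-1}$ is the inverse on functions of zero mean. Under (\ref{mono}), the linearized operator $\nabla\cdot(\partial_{\bf v}{\bf j}\,\nabla)$ is an isomorphism between H\"older spaces of functions of zero mean. By the implicit function theorem the inverse transformation is then smooth. Thus, within the range of Theorem 2, the smooth nodeless solutions of Eqs.~(\ref{nlse}) and (\ref{real}) correspond one to one.

\section{Local generators}

The projection (\ref{proj}) is nonlocal, and we now determine when this can be avoided. Call Eq.~(\ref{nlse}) {\em locally reducible} if there is a local curl-free field ${\bf k}$ with $\nabla\cdot(\rho{\bf k})=\nabla\cdot\F$. Equation (\ref{nlse}) fixes $\F$ only up to a divergence-free term. Local reducibility therefore says exactly that (\ref{curl}) holds for some local choice of $\F$.

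For $n=1$ every equation is locally reducible. For $n\ge2$ and noncanonical systems, the possible choices $\F=\rho{\bf k}$ are given by (\ref{poinc}). Canonical systems are much more rigid.

\begin{theorem}
Let $n\ge2$. A canonical equation is locally reducible if and only if
\begin{equation}
U\simeq\frac c2\,\rho|\nabla S|^2+\rho\,{\bf a}\cdot\nabla S+G[\rho,q],\qquad
q=-\nabla\cdot(\rho\nabla S), \label{class1}
\end{equation}
where $c$ and ${\bf a}$ are constants and $G$ is a smooth function of $\rho$, $q$ and finitely many of their derivatives. A generator is then
\begin{equation}
\sigma=c\,S+{\bf a}\cdot{\bf x}+\vd Gq . \label{sig1}
\end{equation}
If $U$ contains the phase only through $\nabla S$, the condition becomes
\begin{equation}
U\simeq\frac c2\,\rho|\nabla S|^2+\rho\,({\bf a}+\nabla g[\rho])\cdot\nabla S+U_0[\rho], \label{class1b}
\end{equation}
with local $g$ and $U_0$.
\end{theorem}

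\begin{proof}
Since $q=LS$, the potential (\ref{class1}) gives $\delta U/\delta S=L\sigma$ with $\sigma$ as in (\ref{sig1}). This is Eq.~(\ref{gen}), and $\nabla\sigma$ is local.

Conversely, let the equation be locally reducible. By (P) and (\ref{canon}),
\[
\vd US=L({\bf a}\cdot{\bf x}+cS+\tau).
\]
By (H) the operator $cL+L\tau'_S$ is self-adjoint, so $L\tau'_S=(\tau'_S)^*L$. The lemma of Appendix B gives $\tau'_S=c'+BL$, with a constant $c'$ and a differential operator $B$. Applying both sides to the function $1$ shows that $c'=0$.

Let $\tau$ have order at most $r$, with $r\ge2$, so that $B$ has order at most $r-2$. We have
\[
\partial^\beta q=-\rho\,\partial^\beta\partial_n^2S+\text{terms linear in $S$ with fewer $x_n$-derivatives of $S$}.
\]
Hence three groups of variables form global coordinates on the jets of order $r$: the derivatives of $\rho$; the $\partial^\alpha S$ with $\alpha_n\le1$; and the $\partial^\beta q$ with $|\beta|\le r-2$. The identity $\tau'_S=BL$ says that $\tau$ does not depend on the second group. Thus $\tau=g[\rho,q]$ and $B=g'_q$.

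Since $LBL$ is self-adjoint, so is $B$. By (H), $g=\delta G/\delta q$ for some $G[\rho,q]$. The difference of the two sides of (\ref{class1}) now has zero variational derivative in $S$. It is therefore equivalent to its value at $S=0$, which we absorb into $G$.

Finally, if $U$ contains only first derivatives of $S$, then $cL+LBL$ has order at most two. This forces $B=0$ and $\tau=g[\rho]$, which gives (\ref{class1b}).
\end{proof}

Outside the family (\ref{class1}), no phase transformation with a local gradient can make the nonlinearity of a canonical equation real.

\section{Canonicity of the transformed equation}

In this section $M=\mathbb T^n$, and $\rho>0$ and $S$ are arbitrary smooth periodic functions. We regard $\Wt=-\dot\cS-\frac12|\nabla\cS|^2-Q$ as a functional of $(\rho,S)$, so invertibility is not needed.

As noted in Ref.~\cite{KS}, a potential that produces no imaginary part cannot depend on the phase. We therefore call the transformed equation {\em canonical} if $\Wt$ is, up to a spatial constant, the variational derivative of a functional of $\rho$. This functional may be nonlocal.

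Consider first the potentials
\begin{equation}
U\simeq\frac{\lambda-1}{2}\,\rho|\nabla S|^2+\rho\,\nabla g[\rho]\cdot\nabla S+U_0[\rho], \label{class2}
\end{equation}
with a constant $\lambda\neq0$ and local $g$, $U_0$. Up to a spatial constant, $\cS=\lambda S+g$. Writing $g'=g'_\rho$, we have
\[
\dot\rho=L\cS,\qquad
\dot S=-\frac\lambda2|\nabla S|^2-\nabla g\cdot\nabla S-g'^*LS-Q-\vd{U_0}\rho .
\]
We insert these in $\dot\cS=\lambda\dot S+g'\dot\rho$. The variational derivative of $\frac12\rho|\nabla g|^2$ is $\frac12|\nabla g|^2+g'^*Lg$, and that of $|\nabla\rho|^2/(8\rho)$ is $Q$. Hence
\begin{equation}
\Wt=\vd{\widetilde U}\rho+(g'^*-g')L\cS ,\qquad
\widetilde U=\lambda U_0+(\lambda-1)\frac{|\nabla\rho|^2}{8\rho}-\frac12\rho|\nabla g|^2 . \label{ut}
\end{equation}
So canonicity is preserved when $g'$ is self-adjoint. The next theorem shows that there are no other cases. We exclude only the degenerate situation in which $\dot\rho$ does not depend on $S$ at all, where $\phi$ retains no information on $S$.

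\begin{theorem}
Let $n\ge2$, and let $U$ be a local potential of any order such that $\delta H/\delta S$ is not independent of $S$. The following are equivalent:

(a) the transformed equation is canonical;

(b) $\nabla\Wt$ depends only on $\rho$;

(c) $U$ has the form (\ref{class2}), with $\lambda\ne0$ and $g=\delta\Gamma/\delta\rho$ for a local $\Gamma[\rho]$.

In this case the new potential is the local functional $\widetilde U$ of Eq.~(\ref{ut}).
\end{theorem}

\begin{proof}
By (H) and (\ref{ut}), (c) implies (a), and (a) clearly implies (b). Assume (b). We show in Appendix C that $U$ then has the form (\ref{class2}) with $\lambda\ne0$. Equation (\ref{ut}) gives $L(g'^*-g')L=0$, so $g'=g'^*$, and (H) gives (c).
\end{proof}

In particular, the transformation leads to the free linear equation exactly when (c) holds and $\widetilde U\simeq{\rm const}\cdot\rho$. For each pair $(\lambda,\Gamma)$ this determines $U_0$, up to a multiple of $\rho$ and a null Lagrangian.

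\section{Examples}

Throughout this section $n\ge2$, unless stated otherwise.

\medskip\noindent{\bf i)} The exclusion-inclusion equation \cite{EIP} has
\[
U=\frac\kappa2\rho^2|\nabla S|^2,\qquad {\bf j}=\mu(\rho)\nabla S,\qquad \mu=\rho(1+\kappa\rho),\qquad\kappa\ne0 .
\]
It was reduced in Ref.~\cite{KS} only for $n=1$. The potential is not of the form (\ref{class1b}), so no local reduction exists. Our transformation is defined by
\begin{equation}
\nabla\cdot(\rho\nabla\cS)=\nabla\cdot(\mu\nabla S). \label{eip}
\end{equation}
By Theorem 2 it is bijective for every bounded density with $\inf(1+\kappa\rho)>0$. The inequality cannot be weakened to $\ge$. If $1+\kappa\rho$ attains the minimum value zero, then $\mu$ and $\nabla\mu$ vanish at that point, and every $\phi$ in the image has $\nabla\cdot{\bf J}=0$ there.

By Eq.~(\ref{balance}) below, the real nonlinearity satisfies
\begin{equation}
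\nabla\cdot(\rho\nabla\Wt)=\nabla\cdot\Big[\mu'(\nabla\cdot{\bf J})\nabla S+\frac\mu2\nabla\big(\mu'|\nabla S|^2\big)+\kappa\rho^2\nabla Q\Big]-\partial_i\partial_j\frac{J_iJ_j}{\rho}.
\end{equation}
On the line, $\partial_xS=J/\mu$, and this is solved by $\Wt=\kappa J^2/\mu-\frac\kappa4\rho\,\partial_x^2\log\rho$, in agreement with Ref.~\cite{KS}.

Moving vortices are covered. Take a smooth solution on the torus such that $\nabla\psi:\mathbb R^n\to\mathbb C$ is onto at every zero of $\psi$. There is then a smooth vector field ${\bf u}$ with $\partial_t\psi+{\bf u}\cdot\nabla\psi=0$ near the zeros. For its flow $\Phi_t$, the function $\partial_t\log(\rho\circ\Phi_t)$ vanishes near the zeros and is bounded elsewhere. Since $\F/\sqrt\rho=\kappa\sqrt\rho\,{\rm Im}(\bar\psi\nabla\psi)$, the solution is regular.

\medskip\noindent{\bf ii)} The potential $U=\frac12\rho^2\,{\bf b}\cdot\nabla S$, with a constant ${\bf b}\ne0$, gives an $n$-dimensional Chen-Lee-Liu equation with $\F=\frac12\rho^2{\bf b}$. Local reducibility would require
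\[
\rho\,{\bf b}\cdot\nabla\rho=\nabla\cdot[\rho({\bf a}+\nabla g[\rho])].
\]
A nonconstant $g$ makes the right side of order at least two, and a constant $g$ requires $\rho{\bf b}={\bf a}$ for all $\rho$. Both are impossible. Theorem 1 applies to every bounded state and gives $\nabla\sigma=\frac12\Pi(\rho{\bf b})$. This generator depends only on $\rho$, so the inverse is immediate. It serves for any $W$, and hence also for the noncanonical equations of Kaup-Newell type.

\medskip\noindent{\bf iii)} Let $U=\frac12\rho\,\nabla S\cdot{\sf C}\nabla S$, with ${\sf C}$ a constant symmetric matrix that is not a multiple of the identity. Again no local reduction exists. Take a Gaussian state, $\rho\propto\exp(-\frac12{\bf x}\cdot{\sf G}{\bf x})$ and $S=\frac12{\bf x}\cdot\Theta{\bf x}$, with symmetric ${\sf G}>0$ and $\Theta$. The field $\F/\rho={\sf C}\Theta{\bf x}$ is rotational unless ${\sf C}$ and $\Theta$ commute. The generator is $\sigma=\frac12{\bf x}\cdot\Sigma{\bf x}$, where $\Sigma$ is the unique symmetric solution of
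\[
{\sf G}\Sigma+\Sigma{\sf G}={\sf G}{\sf C}\Theta+\Theta{\sf C}{\sf G}.
\]
Indeed, for ${\sf B}=\Sigma-{\sf C}\Theta$ the matrix ${\sf GB}$ is antisymmetric. Hence ${\rm tr}\,{\sf B}=0$ and $\nabla\cdot(\rho{\sf B}{\bf x})=\rho\,({\rm tr}\,{\sf B}-{\bf x}\cdot{\sf GB}{\bf x})=0$.

\medskip\noindent{\bf iv)} The canonical DG potential $U=\alpha\rho\Delta S+\beta|\nabla\rho|^2/\rho$ satisfies Theorem 4 with $\lambda=1$ and $g=-\alpha\log\rho$. Equation (\ref{ut}) gives $\widetilde U=(\beta-\alpha^2/2)|\nabla\rho|^2/\rho$, as in Ref.~\cite{KS}. Any function $g(\rho)$ preserves canonicity, and so does $g=\Delta\rho$. In contrast, the choice $g={\bf b}\cdot\nabla\rho$, and the potential $U=\frac12q^2$ with generator $\sigma=q$, are locally reducible but lose canonicity.

\section{Conclusion}

The curl condition is not needed to make the nonlinearity of a number-conserving NLSE real. The required phase exists and is unique for all admissible states, and the transformation is globally invertible for uniformly monotone currents. For $n\ge2$, the earlier local method reaches exactly the canonical potentials (\ref{class1}). Canonicity survives only for the much smaller family of Theorem 4, where the transformation is $\cS=\lambda S+\delta\Gamma/\delta\rho$.

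Two limits should be kept in mind. The dynamical statement concerns regular solutions, and we have not studied the Cauchy problem. The necessity part of Theorem 4 is proved for periodic fields, which excludes the drift generator ${\bf a}\cdot{\bf x}$ available on $\mathbb R^n$.

\appendix
\section{Existence and inversion}

\begin{proof}[Proof of Theorem 1]
(a) Define $\sigma$ by (\ref{proj}). Then
\begin{equation}
\int_\Omega(\rho\nabla\sigma-\F)\cdot\nabla u\,d^nx=0\qquad\text{for all }\nabla u\in\cG . \label{weak}
\end{equation}
Thus (\ref{gen}) holds weakly, and $\sigma$ is smooth on $\Omega$ by elliptic regularity.

For uniqueness we use the cutoffs $\chi_k=\eta(k\sqrt\rho)\,\theta({\bf x}/k)\in C_c^\infty(\Omega)$. Here $\eta$ and $\theta$ are smooth with values in $[0,1]$, $\eta=0$ on $[0,1]$, and $\eta=1$ on $[2,\infty)$. The factor $\theta$ has compact support, equals one near the origin, and is omitted on the torus. Then $\chi_k\to1$ on $\Omega$ and, by dominated convergence,
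\[
\|\nabla\chi_k\|^2\le C\int_{1\le k\sqrt\rho\le2}|\nabla\psi|^2+\frac{C}{k^2}\int\rho\;\longrightarrow\;0 .
\]
Let $u$ be the difference of two solutions, so that $Lu=0$ and $\nabla u\in\cH$. Testing with $\chi_k\arctan u$ gives
\[
\int\rho\,\chi_k\frac{|\nabla u|^2}{1+u^2}\le\frac\pi2\,\|\nabla u\|\,\|\nabla\chi_k\|\longrightarrow0 ,
\]
so $\nabla u=0$.

The field $\phi$ is continuous because $|\phi|=|\psi|$. On $\Omega$ we have $|\nabla\phi|\le|\nabla\psi|+\sqrt\rho\,|\nabla\sigma|\in L^2$. Hence the functions $\chi_k\phi$ are bounded in $H^1(M)$ and converge to $\phi$ in $L^2$, so $\phi\in H^1(M)$. Circulations are unchanged because $\sigma$ is single-valued.

(b) Let a hat denote composition with $\Phi_t$, and let the index $0$ refer to $t=0$. The regularity bounds imply that $u\mapsto\hat u$ induces an isomorphism of $\cG_t$ onto $\cG_0$. After this change of variables, Eq.~(\ref{weak}) for ${\bf w}=\nabla\hat\sigma\in\cG_0$ reads
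\[
E(t){\bf w}:=\Pi_0({\sf m}{\bf w})=\Pi_0{\bf f},
\]
where
\[
{\sf m}=\frac{\hat\rho}{\rho_0}\det D\Phi_t\,(D\Phi_t)^{-1}(D\Phi_t)^{-T},\qquad
{\bf f}=\frac{\det D\Phi_t}{\rho_0}\,(D\Phi_t)^{-1}\hat\F .
\]
The matrix ${\sf m}$ is bounded and uniformly positive, $\partial_t{\sf m}$ is bounded and continuous, and ${\bf f}$ is a $C^1$ curve in $\cH_0$. So $E(t)$ has a uniformly bounded inverse on $\cG_0$. It is Lipschitz in operator norm and, by dominated convergence, strongly $C^1$. The identity
\[
{\bf w}(t')-{\bf w}(t)=E(t')^{-1}\big\{\Pi_0[{\bf f}(t')-{\bf f}(t)]-[E(t')-E(t)]{\bf w}(t)\big\}
\]
then shows that ${\bf w}\in C^1(I;\cG_0)$.

Normalize $\hat\sigma$ to have zero mean on one fixed ball in each component of $\Omega_0$. Then $\hat\sigma\in C^1(I;H^1_{\rm loc})$. Interior estimates for $\nabla\cdot(\rho_0{\sf m}\nabla\hat\sigma)=\nabla\cdot(\rho_0{\bf f})$, and for its time derivative, give $\hat\sigma\in C^1(I;C^\infty(\Omega_0))$. The calculation (\ref{general}) is therefore valid, and yields (\ref{real}).
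\end{proof}

For the inverse we need the following regularity theorem \cite[Chap.~4]{LU}. Let ${\bf A}({\bf x},{\bf p})$ be smooth. Suppose that, for ${\bf x}$ in compact sets and all ${\bf p}$, the matrix $\partial_{\bf p}{\bf A}$ is bounded and uniformly positive, and $|{\bf A}|+|\partial_{\bf x}{\bf A}|\le C(1+|{\bf p}|)$. Then every $H^1_{\rm loc}$ weak solution of the scalar equation $\nabla\cdot{\bf A}({\bf x},\nabla u)=0$ is smooth.

\medskip
\begin{proof}[Proof of Theorem 2]
We use Zarantonello's contraction argument \cite{Zar}. Since $|{\bf j}({\bf x},{\bf v})|\le|{\bf j}({\bf x},0)|+c_2\rho|{\bf v}|$, all states of density $\rho$ are admissible. Given such a state $\phi$, put ${\bf V}=\nabla\cS\in\cH$. By (\ref{proj}), a state $e^{-i\sigma}\phi$ is a preimage of $\phi$ exactly when ${\bf w}=\nabla\sigma\in\cG$ is a zero of
\[
{\cal R}({\bf w})=\Pi\big[{\bf j}(\cdot,{\bf V}-{\bf w})/\rho-{\bf V}\big].
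\]
By (\ref{mono}), ${\cal R}$ is Lipschitz with constant $c_2$, and
\[
\langle{\cal R}({\bf w})-{\cal R}({\bf w}'),{\bf w}-{\bf w}'\rangle\le-c_1\|{\bf w}-{\bf w}'\|^2 .
\]
Thus ${\bf w}\mapsto{\bf w}+c_1c_2^{-2}{\cal R}({\bf w})$ is a contraction of $\cG$ with ratio $(1-c_1^2/c_2^2)^{1/2}$. So ${\cal R}$ has exactly one zero, the limit of (\ref{iter}). The corresponding $\sigma$ is smooth on $\Omega$, by the quoted theorem with ${\bf A}=\rho{\bf V}-{\bf j}({\bf x},{\bf V}-{\bf p})$. The cutoff argument above shows that $e^{-i\sigma}\phi$ is a state.
\end{proof}

\section{A rigidity lemma}

Symbols of differential operators are formed by the substitution $\partial\to\xi$, and $\xi^2$ means $\xi_1^2+\dots+\xi_n^2$.

\medskip\noindent{\bf Lemma.} {\em Let $n\ge2$, and let $A$ and $C$ be differential operators whose coefficients are local functionals. If $LA=CL$ for all fields, then $A=c+BL$, where $c$ is a constant and $B$ is a differential operator with local coefficients.}

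\medskip
\begin{proof}
Put $\ell=-\rho^{-1}L=\Delta+\nabla\log\rho\cdot\nabla$. After renaming $C$, the hypothesis reads $\ell A=C\ell$. It keeps this form when an operator $B\ell$ is subtracted from $A$. Since $\ell$ is monic of degree two in $\partial_n$, we may assume that $A$ has degree at most one in $\partial_n$. We must show that $A$ is then a constant.

Let ${\cal C}=\{\xi\in\mathbb C^n:\xi^2=0\}$. A polynomial of degree at most one in $\xi_n$ that vanishes on ${\cal C}$ is zero. Indeed, as $n\ge2$, the equation $\xi^2=0$ has two distinct roots $\xi_n$ for generic $(\xi_1,\dots,\xi_{n-1})$.

Suppose that $A\ne0$ has order $k$ and principal symbol $p(\xi)$. We first show that $p$ does not depend on the fields. The terms of order $k+1$ in $[\ell,A]=(C-A)\ell$ show that $\xi\cdot\nabla p(\xi)$ is a multiple of $\xi^2$, where $\nabla$ acts on the coefficients of $p$. So, for fixed nonzero $\xi\in{\cal C}$, the complex local functional $f=p(\xi)$ satisfies $\xi\cdot\nabla f=0$.

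Assume that $f$ depends on $u$, where $u=\rho$ or $u=S$, and let $r$ be the highest order of a derivative $u_\alpha=\partial^\alpha u$ occurring in it. Differentiate $\xi\cdot\nabla f=0$ with respect to $u_\beta$, $|\beta|=r+1$, multiply by $z^\beta$ and sum over $\beta$. We obtain
\[
(\xi\cdot z)\sum_{|\alpha|=r}\frac{\partial f}{\partial u_\alpha}\,z^\alpha=0\qquad\text{for all }z\in\mathbb C^n,
\]
which contradicts the choice of $r$. Thus the values of $p$ on ${\cal C}$, and hence its coefficients, are constants.

Next take $S=0$ and $\rho=e^{\epsilon y({\bf x})}$, and expand in $\epsilon$:
\[
\ell=\Delta+\epsilon\,\ell_1,\qquad A=P(\partial)+\epsilon A_1+\dots,\qquad C=C_0+\epsilon C_1+\dots
\]
Here $\ell_1=\nabla y\cdot\nabla$. The operators $P$ and $C_0$ have constant coefficients. The coefficients of $A_1$ and $C_1$ are constant linear combinations of $y$ and its derivatives. Order zero of $\ell A=C\ell$ gives $C_0=P$, and order one gives
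\begin{equation}
\Delta A_1+\ell_1P=C_1\Delta+P\ell_1 . \label{first}
\end{equation}
This is linear in $y$, so it also holds for complex $y$. For $\xi,\zeta\in{\cal C}$, choose $y=e^{(\zeta-\xi)\cdot{\bf x}}$ and apply (\ref{first}) to $e^{\xi\cdot{\bf x}}$. The function $A_1e^{\xi\cdot{\bf x}}$ is a constant multiple of $e^{\zeta\cdot{\bf x}}$, so both terms containing $\Delta$ vanish. What remains is
\[
(\zeta\cdot\xi)\,[P(\xi)-P(\zeta)]=0 .
\]
For $\xi\ne0$ take $\zeta=s\bar\xi$ with $s>0$, so that $\zeta\cdot\xi>0$, and let $s\to0$. This gives $P(\xi)=P(0)$ on ${\cal C}$, and hence everywhere. The part of $P$ of degree $k$ is $p\ne0$. Therefore $k=0$, and $A=p$ is a constant.
\end{proof}

\section{Potentials that preserve canonicity}

We assume condition (b) of Theorem 4 and derive Eq.~(\ref{class2}).

Let $K=(\delta H/\delta S)'_S$. It is a nonzero self-adjoint differential operator with local coefficients, and $K1=0$. Since $L\cS=\delta H/\delta S$, a variation $s$ of $S$ changes $\cS$, up to a constant, by $Ts$, where $T=L^{-1}K$. For each pair of fields, $L^{-1}$ and $T$ are classical pseudodifferential operators on the torus, and we use their standard symbol calculus \cite{Shubin}. Jets are taken of a fixed, sufficiently high order.

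\medskip\noindent{\bf Step 1: two operator identities.} For given fields define
\[
Xu=\nabla\cS\cdot\nabla u,\qquad
Zu=\partial_i\big(\rho\,(\partial_i\partial_j\cS)\,\partial_ju\big),\qquad
\cN u=\partial_i\partial_j(\rho\,\partial_i\cS\,\partial_ju).
\]
Then $Z^*=Z$, and expanding the derivative $\partial_j$ gives $\cN=X^*L+Z$. Integration by parts and $\dot\rho=L\cS$ give $\int u\,\cN u=\frac12\int\dot\rho\,|\nabla u|^2$, that is,
\begin{equation}
\cN+\cN^*=\dot L . \label{ldot}
\end{equation}

Let $R=\ddot\rho$, which is a local functional of $(\rho,S)$. From $L\cS=\dot\rho$ we get $\dot L\cS+L\dot\cS=R$. Here $\dot L\cS=X^*L\cS$ and $L(-\frac12|\nabla\cS|^2)=Z\cS$, so
\begin{equation}
L(\Wt+Q)=\partial_i\partial_j(\rho\,\partial_i\cS\,\partial_j\cS)-R . \label{balance}
\end{equation}
This is the force balance relation familiar from Ref.~\cite{vL}. By (b), its left side is independent of $S$. Linearizing in $S$, we obtain
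\begin{equation}
2\,\cN T=R'_S . \label{id1}
\end{equation}

Put $D=(\delta H/\delta S)'_\rho$, so that $(\delta H/\delta\rho)'_S=D^*$. Linearizing $R=D\dot\rho+K\dot S$, and using the symmetry of second variations, gives
\[
R'_S=\dot K+DK-KD^* .
\]
The operator $DK-KD^*$ is skew-adjoint. The self-adjoint part of (\ref{id1}) is therefore
\begin{equation}
\dot K=\cN T+(\cN T)^* . \label{id2}
\end{equation}
This plays the role of one of the Helmholtz conditions of mechanics \cite{Douglas,Henneaux}.

\medskip\noindent{\bf Step 2: a choice of fields.} Let ${\cal O}$ be an open set of jets on which $K$ does not vanish identically. We claim that there are periodic fields, with jet in ${\cal O}$ at a point ${\bf x}_0$, such that $\partial_1\partial_2\cS({\bf x}_0)\ne0$.

Shrink ${\cal O}$ so that $K$ has constant order on it, with a principal symbol $k(\xi)$ that is a nonzero polynomial at every jet of ${\cal O}$. Take any fields whose jet at ${\bf x}_0$ lies in ${\cal O}$. Near ${\bf x}_0$, the principal symbol of $\partial_1\partial_2T$ is a nonzero multiple of $\xi_1\xi_2k(\xi)/(\rho\,\xi^2)$. Testing on rapidly oscillating functions gives a real $s$ with $(\partial_1\partial_2Ts)({\bf x}_0)\ne0$. This number is the derivative of $\partial_1\partial_2\cS({\bf x}_0)$ along $S+\epsilon s$. A suitable small $\epsilon$ proves the claim.

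For such fields, near ${\bf x}_0$, the real quadratic form
\[
h(\xi)=\xi_i\xi_j\,\partial_i\partial_j\cS
\]
is not divisible by $\xi^2$. We shall combine this with the fact that $\xi^2$ is a prime element of $\mathbb R[\xi]$ for $n\ge2$.

\medskip\noindent{\bf Step 3: $K=\lambda L+LBL$.} Division with respect to $\partial_n$ gives $K=LT_0+K_0$, where $T_0$ and $K_0$ are differential operators with local coefficients and $K_0$ has degree at most one in $\partial_n$. For given fields, this decomposition is unique on every open subset of space, even among operators with arbitrary smooth coefficients.

Suppose that $K_0\ne0$ throughout a nonempty open set ${\cal O}$ of jets. By uniqueness, $K$ does not vanish identically on ${\cal O}$. Choose fields as in Step 2, and a neighbourhood $V$ of ${\bf x}_0$ on which the jet stays in ${\cal O}$ and $\partial_1\partial_2\cS\ne0$. By (\ref{id1}), both
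\[
LT=K\qquad\text{and}\qquad ZT=\tfrac12R'_S-X^*K
\]
are differential operators.

Let $\vartheta({\bf x},\xi)$ be the leading homogeneous term of the symbol of $T$ over $V$. Then $p_1=\xi^2\vartheta$ and $p_2=h\vartheta$ are polynomials in $\xi$, and $hp_1=\xi^2p_2$. Thus $\xi^2$ divides the real and imaginary parts of $p_1$. So $\vartheta$ is a polynomial with smooth coefficients, and it vanishes if its degree is negative.

Subtract from $T$ a differential operator with principal symbol $\vartheta$. This lowers the order, and the compositions with $L$ and $Z$ remain differential on $V$. Repeating the argument at each order, we find that on $V$ the operator $T$ is a differential operator $T_1$ plus a smoothing operator. Then $K-LT_1$ is both differential and smoothing on $V$, so it vanishes there. By uniqueness $K_0=0$ on $V$, a contradiction.

Hence $K=LT_0$. Self-adjointness gives $LT_0=T_0^*L$, and the lemma of Appendix B yields
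\[
T_0=\lambda+BL,\qquad K=\lambda L+LBL,\qquad B^*=B ,
\]
with a constant $\lambda$. Since $Ts-T_0s$ is a spatial constant for every $s$, we also have $\cN T=\cN T_0$.

\medskip\noindent{\bf Step 4: $B=0$.} Insert these expressions in (\ref{id2}) and use (\ref{ldot}). The result is $\cN^*BL+LB\cN+L\dot BL=0$, or
\begin{equation}
ZBL+LBZ+L\,(\dot B+XB+BX^*)\,L=0 . \label{transport}
\end{equation}
Suppose that $B\ne0$ has order $r$ and principal symbol $b(\xi)$. Since $X^*=-X-\Delta\cS$, the operator in parentheses has order at most $r$. Its symbol of degree $r$ is
\[
Yb=\dot b+\nabla\cS\cdot\nabla b-\xi_i(\partial_i\partial_j\cS)\frac{\partial b}{\partial\xi_j}-(\Delta\cS)\,b .
\]
The principal symbols of $L$ and $Z$ are $-\rho\xi^2$ and $\rho h$. The terms of order $r+4$ in (\ref{transport}) therefore give $\xi^2\,Yb=2hb$.

Write $b=(\xi^2)^lb_1$, where $b_1$ is a polynomial with local coefficients and $l\ge0$ is maximal. Then $\xi^2\,Yb=(\xi^2)^l(\xi^2\,Yb_1-2l\,hb_1)$, and so
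\[
\xi^2\,Yb_1=2(l+1)\,h\,b_1 .
\]
The jets at which $\xi^2$ does not divide $b_1$ form a nonempty open set, on which $K\ne0$. Step 2 provides fields and a point at which $\xi^2$ divides neither $b_1$ nor $h$. This contradicts the last identity. Hence $B=0$ and $K=\lambda L$, with $\lambda\ne0$ because $K\ne0$.

\medskip\noindent{\bf Step 5: the term linear in $S$.} We now have $\delta H/\delta S=\lambda LS+f[\rho]$ with a local $f$. Thus $\cS=\lambda S+\varphi$ up to a constant, where $\varphi=L^{-1}f$.

At $S=0$, Eq.~(\ref{id1}) reads $2\lambda\cN=R'_S$. For each $i$, the coefficient of $\partial_i^3$ on the left is $2\lambda\rho\,\partial_i\varphi$, while all coefficients on the right are local. So $\nabla\varphi$ is a local functional of $\rho$. It is identically curl-free, because every jet is attained by periodic fields.

By (P), evaluated at $S=0$, we have $\nabla\varphi={\bf a}+\nabla g[\rho]$ with a local $g$. Integration over the torus gives ${\bf a}=0$. Therefore
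\[
\vd US=(\lambda-1)LS+Lg[\rho],
\]
which is equivalent to Eq.~(\ref{class2}).\hfill$\Box$

\end{document}
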